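\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}

\title{Which Stein manifolds carry a worm domain?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 32T20 (primary), 32E20, 32U05}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\oY}{\overline{Y}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
Let $Y$ be a precompact domain with continuous boundary in a Stein manifold $X$. We ask when $Y$ can be placed, with arbitrary D'Angelo class, in the boundary of a smooth bounded pseudoconvex domain of $X\times\C^m$ that is strongly pseudoconvex off $\oY$ and whose closure meets $X\times\{0\}$ only along $\oY$. This is possible exactly when $\oY$ is holomorphically convex in some Stein neighborhood. Weak pseudoconvexity of $Y$ is not enough: if $Y$ is a Diederich--Forn\ae ss worm of winding greater than $\pi$, no class at all is realized by a smooth domain. For these examples we find the sharp threshold in every $C^k$ category, $k\geq3$.
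\end{abstract}

\section{Introduction}\label{sec:introduction}

The boundary of a smooth bounded pseudoconvex domain may contain complex submanifolds, and much of the global function theory of the domain depends on how the boundary twists along them. Twisting is responsible for the lack of Stein neighborhood bases \cite{DF,BF} and for the irregularity of the Bergman projection and of the $\overline\partial$-Neumann operator on worm domains \cite{Barrett,Christ}, while its absence leads to regularity \cite{BS}. One would therefore like to know which manifolds, and which amounts of twisting, actually occur.

We first recall how twisting is measured (see \cite{BF,BS,DM}). Let $W$ be a pseudoconvex domain with a $C^3$ defining function $r$, and let $Y\subseteq bW$ be a complex submanifold. The \emph{D'Angelo form} of $r$ is the real one-form $\alpha$ on $Y$ given by
\begin{equation}\label{eq:alpha}
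\alpha(V)=\sum_{j,k}r_{j\overline k}V_j\overline{N_k}\qquad (V\in T^{1,0}Y),
\end{equation}
where $N$ is a $(1,0)$-vector with $Nr=1$. The choice of $N$ is irrelevant, because $V$ is in the null space of the Levi form. The form $\alpha$ is closed, and replacing $r$ by $e^hr$ adds $dh$ to it. Its class in $H^1_{\mathrm{dR}}(Y,\R)$ is the \emph{D'Angelo class} of $W$ on $Y$. (The formula used in \cite{CD} has an extra factor $2$.) We set $d^c=i(\partial-\overline\partial)$, and ``smooth'' means $C^\infty$.

The basic example is the Diederich--Forn\ae ss worm \cite{DF} of winding $L>0$. This is the domain $\Omega_L=\{\rho<0\}\subseteq\C^*\times\C$, where
\begin{equation}\label{eq:DF}
\rho=|z_2-e^{iu}|^2-1+\chi(u),\qquad u=\log|z_1|^2,
\end{equation}
and $\chi\geq0$ is a smooth even convex function with zero set $[-L/2,L/2]$. It is smooth, bounded and pseudoconvex. Its boundary contains the annulus $\{|u|<L/2,\ z_2=0\}$, on which the D'Angelo form is $d^cu$.

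\medskip

From now on $X$ is a connected Stein manifold of dimension $n\geq1$ and $Y\subset X$ is a precompact domain, identified with $Y\times\{0\}\subseteq X\times\C^m$, $m\geq1$. A \emph{$C^k$ worm over $Y$} is a precompact pseudoconvex domain $W\subset X\times\C^m$ whose boundary is $C^k$, contains $\oY$, and is strongly pseudoconvex outside $\oY$. The \emph{slice} of $W$ is the compact set
\[
S=\{z\in X\colon (z,0)\in\overline W\}\supseteq\oY,
\]
and we call $W$ \emph{clean} if $S=\oY$.

Calamai and Dall'Ara \cite[Theorem 1]{CD} proved that if $Y$ has strongly pseudoconvex $C^k$ boundary, $k\geq 2n$, then for every $m$ and every $\gamma\in H^1_{\mathrm{dR}}(Y,\R)$ there is a $C^k$ worm over $Y$ with D'Angelo class $\gamma$. Their worms are clean. They raised the problem of relaxing strong pseudoconvexity and boundary regularity, pointing out that the product of two annuli is out of reach of their method and that weak pseudoconvexity of $Y$ is necessary.

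Our first result identifies the optimal hypothesis. We say that $Y$ has \emph{continuous boundary} if near each boundary point it is, in smooth real coordinates, the region above the graph of a continuous function.

\begin{thm}\label{thm:main}
If $Y$ has continuous boundary, the following are equivalent:
\begin{enumerate}[(a)]
\item $\oY$ is holomorphically convex in some Stein neighborhood;
\item for every $m\geq1$ and every $\gamma\in H^1_{\mathrm{dR}}(Y,\R)$ there is a clean smooth worm over $Y$ in $X\times\C^m$ with D'Angelo class $\gamma$;
\item for some $m\geq 1$ there is a clean $C^3$ worm over $Y$ with trivial D'Angelo class.
\end{enumerate}
Moreover, the slice $S$ of any $C^3$ worm over $Y$ with trivial D'Angelo class, clean or not, is holomorphically convex in some Stein neighborhood, and $Y$ is a connected component of the interior of $S$.
\end{thm}

Condition (a) holds as soon as $\oY$ is the zero set of a continuous nonnegative plurisubharmonic function defined near $\oY$. It is thus satisfied by strongly pseudoconvex domains of class $C^2$, by convex domains, and by smooth domains of finite Steinness index \cite{Yum}. It is stable under products, so it covers the bi-annulus. Note that the worms in (b) are smooth however rough $Y$ is.

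When (a) fails, some nontrivial classes may still be realized. To describe them, let $u$ be pluriharmonic near $\oY$. We call a continuous function $\phi$ \emph{$u$-plurisubharmonic} if $e^v\phi$ is plurisubharmonic for every local pluriharmonic conjugate $v$ of $u$. We call $u$ \emph{admissible} if near $\oY$ there is a $u$-plurisubharmonic function $\phi\geq0$ that vanishes exactly on $\oY$ and is $O(\dist(\cdot,\oY)^N)$ for every $N$.

\begin{thm}\label{thm:single}
Let $Y$ have continuous boundary, let $u$ be pluriharmonic near $\oY$, and let $p>1$.
\begin{enumerate}
\item If there is a clean smooth worm over $Y$ with D'Angelo class $[d^cu]$, then $pu$ is admissible.
\item If $u$ is admissible, then for every $m\geq 1$ there is a clean smooth worm over $Y$ in $X\times \C^m$ with D'Angelo class $p[d^cu]$.
\end{enumerate}
\end{thm}

Every class that extends to a Stein neighborhood of $\oY$ has the form $[d^cu]$. On the ray spanned by such a class, Theorem \ref{thm:single} determines the classes of clean smooth worms with at most one exception.

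The most optimistic extension of \cite[Theorem 1]{CD} would be to all smooth weakly pseudoconvex $Y$. This is false, even if cleanliness is not required, and a counterexample is the classical worm itself. The space $H^1_{\mathrm{dR}}(\Omega_L,\R)$ is spanned by $\gamma_0=[d^cu]$, with $u$ as in \eqref{eq:DF}. For $L\geq\pi$ put
\[
s_k=1+(k-1)\Big(1-\frac\pi L\Big),\qquad s_\infty=\lim_{k\to\infty}s_k.
\]

\begin{thm}\label{thm:DF}
Let $L\geq\pi$, $3\leq k\leq\infty$, $m\geq1$ and $s\in\R$.
\begin{enumerate}
\item If $s>s_k$, there is a clean $C^k$ worm over $\Omega_L$ in $\C^*\times\C\times\C^m$ with D'Angelo class $s\gamma_0$.
\item If $s<s_k$, there is no $C^k$ worm over $\Omega_L$ with D'Angelo class $s\gamma_0$.
\end{enumerate}
In particular, if $L>\pi$ there is no smooth worm over $\Omega_L$ at all.
\end{thm}

For $L<\pi$ the Steinness index of $\Omega_L$ is finite \cite{Yum}, so all classes occur. For $L=\pi$, smooth worms exist if $s>1$ and do not exist if $s<1$.

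In dimension one we obtain a complete answer, with no assumption on $bY$ or on the slice.

\begin{thm}\label{thm:curves}
Let $n=1$, $m\geq1$ and $\gamma\in H^1_{\mathrm{dR}}(Y,\R)$. If $X\setminus\oY$ has finitely many components and $\gamma$ extends to the interior of $\oY$, there is a clean smooth worm over $Y$ in $X\times\C^m$ with D'Angelo class $\gamma$. Otherwise there is no $C^3$ worm over $Y$ with this class.
\end{thm}

Two points are not settled here: whether cleanliness can be dropped from Theorem \ref{thm:main}(c) when $n\geq2$, and the endpoint cases of Theorems \ref{thm:single} and \ref{thm:DF}.

Sections \ref{sec:bundles} and \ref{sec:caps} contain the constructions, and Section \ref{sec:trace} the necessary conditions. The theorems are proved in Sections \ref{sec:proof}--\ref{sec:curves}. Section \ref{sec:open} deals with other ambient manifolds, including $\C^{2n+1}$, and with open questions.

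\medskip

The implication (a)$\Rightarrow$(b) is the easier half of Theorem \ref{thm:main}. It uses the ball bundles of variable radius of \cite{CD}, which in turn build on \cite{DF,BF}. For earlier constructions over annuli, finite Riemann surfaces and bi-annuli, see \cite{BaSa,ADF,KPS}. The domains of the last two papers have additional weakly pseudoconvex points.

Our capping function combines \cite[Lemma 3]{CD} with the classical summation argument, attributed to Catlin, that exhibits a polynomially convex set as the zero set of a smooth plurisubharmonic function. When there is no twisting, the use of such functions to prescribe the weakly pseudoconvex locus is standard; a recent instance is \cite[Proposition 2.10]{Yuan}. Prescribed loci of finite type are the subject of \cite{FPZ}.

To our knowledge, the necessary conditions are new. They rest on an expansion of the Levi form in the normal direction, of the kind used to study the Diederich--Forn\ae ss and Steinness indices in \cite{FH,Liu,Yum}. The curves used for Theorem \ref{thm:DF} are spiraling versions of the annuli with which the Nebenh\"ulle is detected in \cite{DF}.

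\section{A family of ball bundles}\label{sec:bundles}

We write $\Lv f(V)=\sum f_{j\overline k}V_j\overline{V_k}$. We fix a smooth strictly plurisubharmonic function $\sigma$ on $X$ and use the K\"ahler metric $|V|^2=\Lv\sigma(V)$. If $u$ is pluriharmonic, $v$ always denotes a local conjugate, so that $F=u+iv$ is holomorphic and $d^cu=-dv$. Two elementary facts will be used repeatedly. The first is the identity
\[
\Lv(e^\Phi)(V)=e^\Phi\big(\Lv\Phi(V)+|V\Phi|^2\big).
\]
The second is that a continuous nonnegative function is plurisubharmonic if it is so on the set where it is positive.

The following lemma is essentially contained in \cite{CD}. A different choice of radius shortens the proof.

\begin{lem}\label{lem:bundle}
Let $u$ be pluriharmonic near $\oY$, and let $3\leq k\leq\infty$. Suppose that near $\oY$ there is a $u$-plurisubharmonic function $\eta\geq0$ of class $C^k$ that vanishes exactly on $\oY$ and is smooth outside $\oY$. Then every neighborhood of $\oY$ in $X\times\C^m$ contains a clean $C^k$ worm over $Y$ with D'Angelo class $[d^cu]$.
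\end{lem}

\begin{proof}
Let $G$ be a small precompact neighborhood of $\oY$ in $X$. By Sard's theorem, there are arbitrarily large $M$ such that $Me^\sigma\eta>1$ on $bG$ and $1/M$ is a regular value of $e^\sigma\eta$ in $G$. Let $B$ be the component of $\{z\in G\colon Me^\sigma\eta<1\}$ containing $\oY$. Put
\[
r=\eta-2\re(w_1e^{-iu})+Me^\sigma|w|^2,\qquad W=\{(z,w)\in B\times\C^m\colon r<0\}.
\]
With $c=(M^{-1}e^{iu-\sigma},0,\dots,0)$ we have
\[
r=Me^\sigma|w-c|^2+M^{-1}e^{-\sigma}(Me^\sigma\eta-1).
\]
Hence $W$ is a ball bundle over $B$, and it is as close to $\oY$ as we wish. At a boundary point, either $w\neq c$ and $\partial_wr\neq0$, or $w=c$ and $dr=e^{-\sigma}d(e^\sigma\eta)\neq0$. So $bW$ is $C^k$. Since $r(z,0)=\eta(z)$, the slice is $\oY$ and lies in $bW$.

The local defining function
\[
e^vr=e^v\eta-2\re(w_1e^{-iF})+Me^{v+\sigma}|w|^2
\]
is a sum of three plurisubharmonic functions. For $w\neq0$, the Levi form of the last one on a vector $(V,b)$ is a positive multiple of
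\[
|V|^2+\Lv(\log|w|^2)(b)+\Big|V(v+\sigma)+|w|^{-2}\sum_j b_j\overline{w_j}\Big|^2.
\]
If this vanishes, then $V=0$ and $b$ is both parallel and orthogonal to $w$, so $b=0$. Thus $bW$ is pseudoconvex, and strongly so outside $\oY$.

Finally, $r_{\overline{w_1}}(z,0)=-e^{iu}$. Choosing $N$ in the $w_1$-direction in \eqref{eq:alpha}, we find $\alpha(V)=iVu$, that is, $\alpha=d^cu$.
\end{proof}

\section{Two lemmas on capping functions}\label{sec:caps}

We give two ways of producing the function $\eta$ required by Lemma \ref{lem:bundle}.

\begin{lem}\label{lem:cap}
Let $K$ be a compact set that is holomorphically convex in an open set $U\subseteq X$, and let $u$ be pluriharmonic on $U$. Then near $K$ there is a smooth $u$-plurisubharmonic function $\eta\geq0$ with zero set $K$.
\end{lem}

\begin{proof}
Fix a neighborhood $G$ of $K$ that is precompact in $U$. Given $x\in U\setminus K$, choose $f$ holomorphic on $U$ with $\max_K|f|<1<|f(x)|$. For small $\delta>0$, the strictly plurisubharmonic function $\varphi=|f|^2-1+\delta\sigma$ is negative on $K$ and positive at $x$. Let $\eta_x=e^{-A/\varphi}$ where $\varphi>0$, and $\eta_x=0$ elsewhere. On $\{\varphi>0\}$, put $\Phi=v-A/\varphi$ and $y=A\varphi^{-2}V\varphi$. Then
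\begin{align*}
\Lv\Phi(V)+|V\Phi|^2&=\frac{A}{\varphi^2}\Lv\varphi(V)-\frac{2\varphi}{A}|y|^2+|y+Vv|^2\\
&\geq\frac{A\delta}{\varphi^2}|V|^2-|Vu|^2+\Big(\frac12-\frac{2\varphi}{A}\Big)|y|^2.
\end{align*}
If $A=A(x)$ is large, this is nonnegative on all of $G\cap\{\varphi>0\}$. Thus $\eta_x$ is $u$-plurisubharmonic on the \emph{fixed} set $G$.

Countably many of the open sets $\{\eta_x>0\}$ cover $U\setminus K$. Take $\eta=\sum_j c_j\eta_{x_j}$, with $c_j>0$ so small that the series converges in $C^\infty(U)$.
\end{proof}

The second lemma is a regularization result. The usual way of smoothing a nonnegative plurisubharmonic function without losing its zero set starts by subtracting a small constant. This is not available here, since negative constants need not be $u$-plurisubharmonic. Instead we truncate $e^v\phi$ at all levels at once. We then convolve with a variable radius, in the spirit of \cite{Demailly}.

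\begin{lem}\label{lem:smoothing}
If $u$ is admissible and $p>1$, then near $\oY$ there is a smooth $pu$-plurisubharmonic function $\eta\geq0$ with zero set $\oY$.
\end{lem}

\begin{proof}
Let $\phi$ be as in the definition of admissibility. Embed $X$ as a closed submanifold of some $\C^\nu$, and pull $u$ and $\phi$ back by a holomorphic retraction of a neighborhood onto $X$ (see \cite[Chapters 2 and 3]{Forstneric}). For some $\delta_0>0$, both functions are now defined at all points of $\C^\nu$ within distance $3\delta_0$ of $\oY$, and $\phi$ still vanishes to infinite order on $\oY$. For $\dist(z,\oY)<\delta_0$ and $|a|\leq\delta_0$, the quantity
\[
\phi_z(a)=e^{v(z+a)-v(z)}\phi(z+a)
\]
does not depend on the branch of $v$. After multiplying $\phi$ by a constant, we may assume $\phi_z(a)\leq e^{-1}$. Choose $c_N\in(0,\delta_0]$ such that $\phi_z(a)\leq(|a|/c_N)^N$ whenever $z\in\oY$, and set
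\[
\delta(\ell)=\sum_{N\geq1}2^{-N}c_Ne^{-\ell/N}\qquad(\ell>0).
\]
Then $\delta<\delta_0$, the function $\log\delta$ is convex, and $|\delta^{(j)}|\leq\delta$ for all $j$.

Let $\theta$ be a smooth radial probability density supported in the unit ball of $\C^\nu$. Working locally with a fixed branch $v$, define
\[
\Theta_t(z)=\int(e^v\phi-t)_+\big(z+\delta(v(z)-\log t)\,a\big)\,\theta(a)\,da\qquad (0<t<e^{v(z)}),
\]
and $\Theta_t(z)=0$ for larger $t$. By our normalization, $\Theta_t(z)=0$ as soon as $t\geq e^{v(z)-1}$. These functions have the following three properties.

(i) \emph{$\Theta_t$ is smooth, and locally each of its derivatives is $O(t^{-\epsilon})$ as $t\to0$, for every $\epsilon>0$.} Indeed, take $z+\delta a$ as the variable of integration. Then the derivatives of order $j$ are seen to be $O(\delta^{-j})$, and $\delta\geq2^{-N}c_Ne^{-v/N}t^{1/N}$ for every $N$.

(ii) \emph{$\Theta_t$ is plurisubharmonic.} The function
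\[
(z,\lambda)\mapsto\int(e^v\phi-t)_+(z+\lambda a)\,\theta(a)\,da\qquad(\lambda\in\C,\ |\lambda|<\delta_0)
\]
is plurisubharmonic, and for fixed $z$ it is a continuous nondecreasing function of $|\lambda|$. The function $\log\delta$ is the supremum of its tangent lines, and the exponential of an affine function of $v$ is the modulus of a holomorphic function. So $\Theta_t$ is a continuous supremum of plurisubharmonic functions.

(iii) \emph{$\Theta_t\geq(e^v\phi-t)_+$, and $\Theta_t=0$ on $\oY$.} The first claim is the sub-mean value property. For the second, let $z\in\oY$ and $\ell=v(z)-\log t>0$. There is an $N$ with $\delta(\ell)\leq c_Ne^{-\ell/N}$. Hence $\phi_z(\delta(\ell)a)\leq e^{-\ell}$ for $|a|\leq1$, and the integrand vanishes.

Now set
\[
\eta=e^{-pv}\int_0^\infty\Theta_t\,t^{p-2}\,dt.
\]
Adding a constant $c$ to $v$ turns $\Theta_t$ into $e^c\Theta_{te^{-c}}$, so $\eta$ does not depend on the branch. It is smooth by (i), because $p>1$. By (ii) and (iii), its restriction to $X$ is $pu$-plurisubharmonic and vanishes exactly on $\oY$.
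\end{proof}

\section{The trace of a defining function}\label{sec:trace}

In this section $W$ is an \emph{arbitrary} $C^3$ worm over $Y$. We fix a $C^3$ defining function $r$ on $X\times\C^m$, positive outside $\overline W$, and put
\[
\eta=r(\cdot,0).
\]
Thus $S=\{\eta\leq0\}$, and $\eta$ vanishes on $\oY$ together with all its derivatives of order at most three. In particular, $r_w\neq0$ on $\oY$. By \eqref{eq:alpha}, the D'Angelo form extends to the real $C^1$ form $\alpha$ defined near $\oY$ by
\[
\alpha(V)=|r_w|^{-2}\sum_j r_{w_j}\,Vr_{\overline{w_j}}\,\Big|_{w=0}.
\]

We will show that $\eta$ is almost as good as the capping function of Lemma \ref{lem:bundle}. For a real $C^1$ one-form $\beta$ with $\beta_j=\beta(\partial/\partial z_j)$, put
\[
\Lv_\beta\eta(V)=\Lv\eta(V)-2\re\big(\beta(V)\overline{V\eta}\big)+\eta\Big(|\beta(V)|^2-\re\sum_{j,k}\frac{\partial\beta_j}{\partial\overline{z_k}}V_j\overline{V_k}\Big).
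\]
This does not depend on the coordinates. If $\beta=da$, then $\Lv_\beta\eta=e^a\Lv(e^{-a}\eta)$.

\begin{lem}\label{lem:inequality}
For every $\epsilon>0$ there is a neighborhood of $\oY$ on which
\[
\Lv_\alpha\eta(V)\geq-\epsilon\big(|\eta||V|^2+|V\eta||V|\big)\qquad\text{for all }V\in T^{1,0}X.
\]
\end{lem}

\begin{proof}
It is enough to work near a point $z_0\in\oY$. Choose $j$ with $r_{w_j}(z_0,0)\neq0$, set the other $w$-variables equal to zero, and write $w$ for $w_j$. The hypersurface $\{r=0\}\subset X\times\C$ is Levi pseudoconvex near $(z_0,0)$. Write
\[
r_{\overline w}(z,0)=e^{g(z)},\qquad \xi=we^{\overline{g(z)}},
\]
with $g$ complex-valued and of class $C^2$. Taking $N$ in the $w$-direction in \eqref{eq:alpha}, we see that $\alpha(V)=Vg$ on $Y$ near $z_0$.

Let $V$ be a $(1,0)$-vector field of Euclidean length one with constant coefficients in a chart around $z_0$. All error terms below refer to $(z,w)\to(z_0,0)$ and are uniform in $V$. Taylor's formula in $w$ gives
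\begin{align*}
r&=\eta+2\re\xi+o(|\xi|),\\
Vr&=V\eta+\xi\,V\overline g+\overline\xi\,Vg+o(|\xi|),\\
V\overline Vr&=\Lv\eta(V)+2\re\big(\overline\xi\,(V\overline Vg+Vg\,\overline Vg)\big)+o(|\xi|),
\end{align*}
while $r_w=e^{\overline g}+o(1)$ and $Vr_{\overline w}=e^gVg+o(1)$. At a point where $r=0$, the vector $V+b\,\partial/\partial w$ with $b=-Vr/r_w$ is complex tangential. Hence
\[
V\overline Vr+2\re\big(\overline b\,Vr_{\overline w}\big)+r_{w\overline w}|b|^2\geq0.
\]
Put $E=|V\eta|+|\xi|$, which tends to zero. Then $|b|^2=o(E)$ and
\[
\overline b\,Vr_{\overline w}=-Vg\,\big(\overline{V\eta}+\overline\xi\,\overline Vg+\xi\,\overline{Vg}\big)+o(E).
\]
The terms containing $Vg\,\overline Vg$ cancel, and we are left with
\begin{equation}\label{eq:master}
\Lv\eta(V)-2\re\big(Vg\,\overline{V\eta}\big)+2\re\big(\overline\xi\,V\overline Vg\big)-2|Vg|^2\re\xi\geq o(E).
\end{equation}

For each $z$ near $z_0$, the equation $r=0$ has a real solution $\xi=-\eta/2+o(|\eta|)$. At this point \eqref{eq:master} reads
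\[
\Lv\eta(V)-2\re\big(Vg\,\overline{V\eta}\big)+\eta\big(|Vg|^2-\re V\overline Vg\big)\geq o(|\eta|+|V\eta|).
\]
The $C^1$ functions $\alpha_j$ and $\partial g/\partial z_j$ agree on $Y$, so they agree to first order at $z_0$. Therefore the left-hand side differs from $\Lv_\alpha\eta(V)$ by $o(|\eta|+|V\eta|)$.
\end{proof}

Incidentally, \eqref{eq:master} confirms that $\alpha$ is closed on $Y$ under our regularity assumption. Taking $z=z_0\in Y$ and $\xi=\pm it+o(t)$ shows that $\im g$ is pluriharmonic on $Y$, and there $\alpha=d\re g+d^c\im g$.

Summing Lemma \ref{lem:inequality} over an orthonormal frame, we get
\begin{equation}\label{eq:laplace}
\Delta\eta\geq-C(|\eta|+|\nabla\eta|)\qquad\text{near }\oY.
\end{equation}
Wherever $\eta\leq0$, we may thus use the strong maximum principle and Hopf's lemma at zeros of $\eta$ \cite[Section 3.2]{GT}.

\begin{lem}\label{lem:maximum}
The function $\eta$ does not vanish identically on any nonempty open subset of $X\setminus\oY$. If $z_0\in\oY$ and $\eta\leq0$ near $z_0$, then $z_0$ is an interior point of $\oY$.
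\end{lem}

\begin{proof}
An open set on which $\eta=0$ is a complex manifold in $bW$. It consists of weakly pseudoconvex points, so it lies in $\oY$. If $\eta\leq0$ near $z_0\in\oY$, then $\eta=0$ near $z_0$ by the strong maximum principle.
\end{proof}

The error term in Lemma \ref{lem:inequality} can be removed at the price of an arbitrarily small increase in the twisting.

\begin{lem}\label{lem:power}
Suppose that $Y$ has continuous boundary and that the D'Angelo class of $W$ is $[d^cu]$, with $u$ pluriharmonic near $\oY$. Then for every $p>1$ there is $\tau\in C^\infty(X)$ such that $e^\tau\eta_+^p$ is $pu$-plurisubharmonic near $\oY$.
\end{lem}

\begin{proof}
On $Y$ we have $\alpha-d^cu=dh_0$, where the first and second derivatives of $h_0$ extend continuously to $\oY$. In a boundary chart, let $e$ be the vertical direction pointing into $Y$. The translates $h_0(\cdot+te)$ are $C^2$ across $bY$, and locally they converge to $h_0$ in $C^2(Y)$ as $t\downarrow0$. By mollifying them and using a partition of unity, we can approximate $h_0$ in $C^2(Y)$ by functions $h\in C^\infty(X)$.

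Given $\epsilon\in(0,1)$, we can therefore choose $h$ so that $\beta=d^cu+dh$ is $\epsilon$-close to $\alpha$ in the $C^1$ norm on a neighborhood of $\oY$. By Lemma \ref{lem:inequality}, on a smaller neighborhood,
\[
\Lv_\beta\eta(V)\geq-C\epsilon\big(|\eta||V|^2+|V\eta||V|\big).
\]
Here and below, $C$ does not depend on $\epsilon$. Where $\eta>0$, put $\Psi=\log\eta+v-h$. Since $\beta=d(h-v)$, we have $\Lv_\beta\eta=\eta(\Lv\Psi+|V\Psi|^2)$ and $|V\eta|/\eta\leq|V\Psi|+C|V|$. Hence
\[
\Lv\Psi(V)+|V\Psi|^2\geq-C\epsilon\big(|V|^2+|V\Psi|^2\big).
\]

Let $C_0>0$ be such that $|V\sigma|\leq C_0|V|$ near $\oY$, and set $\Phi=p\Psi+\delta\sigma$. Then
\begin{multline*}
\Lv\Phi(V)+|V\Phi|^2\geq p(p-1)|V\Psi|^2-2p\delta C_0|V\Psi||V|+\delta|V|^2\\
-Cp\epsilon\big(|V|^2+|V\Psi|^2\big).
\end{multline*}
Fix $0<\delta<(p-1)/(pC_0^2)$. The first three terms on the right are then a positive definite quadratic form in $(|V\Psi|,|V|)$, so the whole expression is nonnegative if $\epsilon$ is small. Since $e^\Phi=e^{pv}e^{\delta\sigma-ph}\eta^p$, we may take $\tau=\delta\sigma-ph$.
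\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:single}}\label{sec:proof}

We recall two standard facts (see \cite[Sections 4.3 and 5.2]{Hormander} and \cite[Chapter 2]{Forstneric}).

First, on a Stein manifold every class in $H^1_{\mathrm{dR}}$ is represented by a closed holomorphic one-form $\omega$. If the class is real, then $\im\omega=du$ for a pluriharmonic function $u$, and $d^cu=\re\omega$ represents the class.

Second, suppose that a compact set $K\subset X$ is the zero set of a continuous plurisubharmonic function $\phi\geq0$ defined near $K$. Then $K$ is holomorphically convex in some Stein neighborhood. Indeed, if $G$ is a small precompact neighborhood of $K$ and $0<c<\min_{bG}\phi$, then $\{z\in G\colon\phi<c\}$ is Stein, and on a Stein manifold plurisubharmonic and holomorphic hulls coincide.

\medskip

Assume condition (a) of Theorem \ref{thm:main}. Since $bY$ is continuous, $\oY$ is a compact topological manifold with boundary, and its interior is $Y$. So the inclusion $Y\hookrightarrow\oY$ is a homotopy equivalence, and $\oY$ is a retract of one of its neighborhoods. Hence $\gamma$ extends to a neighborhood of $\oY$. By (a), this neighborhood contains a Stein neighborhood $U$ in which $\oY$ is holomorphically convex. Write $\gamma=[d^cu]$ with $u$ pluriharmonic on $U$. Lemmas \ref{lem:cap} and \ref{lem:bundle} now give (b).

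Clearly (b) implies (c), and (c) implies (a) once the last assertion of the theorem is proved. So let $W$ be a $C^3$ worm with trivial class, and let $\eta$ be as in Section \ref{sec:trace}. Lemma \ref{lem:power}, with $u=0$ and $p=3$, gives a function $\phi=e^\tau\eta_+^3$ that is defined on $X$, has zero set $S$, and is plurisubharmonic near $\oY$. We claim that it is plurisubharmonic near every point $z_0\in S\setminus\oY$ as well.

This is obvious if $\eta(z_0)<0$. If $\eta(z_0)=0$, then $bW$ is strongly pseudoconvex at $(z_0,0)$. Hence $\Lv\eta(V)\geq c|V|^2-A|V\eta|^2$ near $z_0$, for some $c,A>0$. Where $\eta>0$, put $\Phi=\log\phi$ and $y=V\eta/\eta$. Then
\[
\Lv\Phi(V)+|V\Phi|^2\geq\Big(\frac{3c}{\eta}-C\Big)|V|^2+(6-3A\eta)|y|^2-C|y||V|,
\]
which is nonnegative when $\eta$ is small. This proves the claim, and so $S$ is holomorphically convex in some Stein neighborhood.

Since $bY$ is continuous, $Y$ is the interior of $\oY$. By Lemma \ref{lem:maximum}, no point of $bY$ is interior to $S$. Hence $Y$ is a component of the interior of $S$, and Theorem \ref{thm:main} is proved.

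\medskip

We turn to Theorem \ref{thm:single}. If $W$ is clean and smooth, then $\eta$ is positive outside $\oY$ and vanishes to infinite order on $\oY$. The function $e^\tau\eta_+^p$ of Lemma \ref{lem:power} then shows that $pu$ is admissible, which is (1). Part (2) follows from Lemmas \ref{lem:smoothing} and \ref{lem:bundle}. \qed

\section{Proof of Theorem \ref{thm:DF}}\label{sec:DF}

Let $Y=\Omega_L$. On the universal cover of $\C^*\times\C$ we use the coordinates $(F,z_2)$, where $F=u+iv$ and $z_1=e^{F/2}$. For a function $f(u,v)$ we have $\Lv f(V)=(f_{uu}+f_{vv})|Vu|^2$. It follows that
\[
R:=e^v\rho=|z_2e^{-iF/2}|^2-2\re(z_2e^{-iF})+e^v\chi(u)
\]
satisfies $\Lv R(V)\geq e^v\chi(u)|Vu|^2$.

\subsection*{Existence}
Let $s>s_k$. In particular, $s>1$. Choose numbers $0<\kappa_j<\pi/L$ tending to $\pi/L$, and positive smooth functions $h_j$ on $\R$ with $h_j(u)=\cos(\kappa_ju)$ near $[-L/2,L/2]$. On the compact interval $I=\{\chi\leq2\}$ we have $|h_j''+\kappa_j^2h_j|\leq C_j\chi$. So, if the constants $c_j>0$ are small enough, the series
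\[
Q(u,v)=\sum_jc_je^{-(1-\kappa_j)v}h_j(u)
\]
converges uniformly on $I\times[0,\infty)$ with all its derivatives, and $P=e^vQ$ satisfies $P_{uu}+P_{vv}\leq\frac13e^v\chi$ there. Note that $Q\to0$ uniformly as $v\to\infty$. Fix $c\in(0,1)$ smaller than the minimum of $Q$ on $I\times[0,1]$. We work on the neighborhood $\{\rho<c\}$ of $\oY$, where $u\in I$.

Let $\mu$ be a smooth convex function on $\R$ that vanishes on $(-\infty,1]$, is positive on $(1,\infty)$, and equals $x-2$ for $x\geq3$. Then $0\leq x\mu'-\mu\leq3\mu'$. Define
\[
\Theta=P\,\mu(R/P)=e^vQ\,\mu(\rho/Q)\qquad (v\geq0).
\]
This vanishes for $0\leq v\leq1$, and we extend it by zero to $v<0$. The function $(R,P)\mapsto P\mu(R/P)$ is convex. Hence, with $x=R/P$,
\[
\Lv\Theta\geq\mu'(x)\,\Lv R-\big(x\mu'(x)-\mu(x)\big)\Lv P\geq0.
\]
Now put
\[
\eta=\int_0^\infty e^{(1-s)t}\,Q(u,t)\,\mu\Big(\frac{\rho}{Q(u,t)}\Big)\,dt.
\]
This function is nonnegative and vanishes exactly on $\oY$. It is $su$-plurisubharmonic, because
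\[
e^{sv}\eta=\int_\R e^{-st}\,\Theta(F+it,z_2)\,dt.
\]

Locally in $\{\rho>0\}$, the integrand defining $\eta$ equals $e^{(1-s)t}(\rho-2Q)$ for large $t$. So $\eta$ is smooth outside $\oY$. The derivatives of order $l\geq1$ of $(\rho,Q)\mapsto Q\mu(\rho/Q)$ are $O(Q^{1-l})$. Therefore the derivatives of the integrand in $(z_1,z_2)$ of order at most $l$ are
\[
O\big(e^{(1-s+(l-1)(1-\kappa_j))t}\big)\qquad\text{for every }j.
\]
For every finite $l\leq k$ we have $s>s_l$, so this bound is integrable if $j$ is large. Thus $\eta$ is $C^k$, and Lemma \ref{lem:bundle} gives (1).

\subsection*{Non-existence}
Suppose that $W$ is a $C^k$ worm over $Y$ with class $s\gamma_0$, where $s<s_k$. We may assume that $k$ is finite. Let $\eta$ be as in Section \ref{sec:trace}. For every $p>1$, Lemma \ref{lem:power} gives a $psu$-plurisubharmonic function $\phi=e^\tau\eta_+^p$ near $\oY$. Since $\eta$ vanishes on $\oY$ with its derivatives up to order $k$,
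\begin{equation}\label{eq:decay}
\phi\leq C|z_2|^{kp}\qquad\text{for $|u|\leq L/2$ and $z_2$ small.}
\end{equation}

On the half-strip $\Sigma=\{|u|\leq u_0,\ v\geq0\}$, consider the holomorphic curves
\[
f_A(F)=\Big(e^{F/2},\ \epsilon\big(Ae^{iF}-e^{ibF}\big)\Big),\qquad A\in\C,\quad |A-2|<\tfrac12,
\]
where $0\leq b<1$, $u_0>0$ and $\epsilon>0$ are to be chosen. Along them, $|z_2|\leq4\epsilon e^{-bv}$ and
\begin{equation}\label{eq:along}
\rho=|z_2|^2-2\epsilon e^{-v}\re A+2\epsilon e^{-bv}\cos((1-b)u)+\chi(u).
\end{equation}
We claim that the parameters can be chosen so that $f_A(\Sigma)$ lies in the neighborhood where $\phi$ is $psu$-plurisubharmonic, $f_A(b\Sigma)\subset Y$, and
\begin{equation}\label{eq:growth}
p(s-kb)<\frac{\pi}{2u_0}.
\end{equation}

If $L>\pi$, take $u_0=L/2$. Since $s<s_k=k(1-\pi/L)+\pi/L$, we can choose $b$ slightly smaller than $1-\pi/L$, and then $p$ close to $1$, so that \eqref{eq:growth} holds and $\cos((1-b)u_0)<0$. By \eqref{eq:along}, on the vertical sides of $\Sigma$ we have
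\[
\rho\leq16\epsilon^2e^{-2bv}-2\epsilon e^{-bv}|\cos((1-b)u_0)|,
\]
and on the bottom side $\rho\leq16\epsilon^2-\epsilon$. The claim follows by taking $\epsilon$ small.

If $L=\pi$, then $s<1$. Choose $p$ with $ps<1$, and take $b=0$ and $u_0=\pi/2+\sqrt\epsilon$. Since $\chi$ is flat at $\pm\pi/2$, we have $\chi=O(\epsilon^2)$ on $[-u_0,u_0]$. So $\rho\leq O(\epsilon^2)-2\epsilon\sin\sqrt\epsilon$ on the vertical sides, and $\rho\leq O(\epsilon^2)-\epsilon$ on the bottom. Again the claim holds for small $\epsilon$.

The function $g=e^{psv}\,\phi\circ f_A$ is continuous and nonnegative on $\Sigma$, subharmonic in the interior, and zero on $b\Sigma$. Moreover $g=O(e^{p(s-kb)v})$. This follows from \eqref{eq:decay} if $L>\pi$, and from the boundedness of $\phi\circ f_A$ if $L=\pi$. By \eqref{eq:growth}, we can pick $\lambda>0$ with $p(s-kb)<\lambda<\pi/(2u_0)$. The maximum principle gives $g\leq\delta e^{\lambda v}\cos(\lambda u)$ for every $\delta>0$. Hence $g=0$.

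The map $(F,A)\mapsto f_A(F)$ is locally biholomorphic. We have therefore shown that $\eta\leq0$ on a connected open set, namely the union of the images of the interior of $\Sigma$. This set meets $Y$. By \eqref{eq:along}, it also contains points with $\rho>0$: take $u=0$ and $v$ large. So it contains a point of $bY$, which contradicts Lemma \ref{lem:maximum}. \qed

\section{Proof of Theorem \ref{thm:curves}}\label{sec:curves}

Let $Y'$ be the interior of $\oY$. Suppose first that $X\setminus\oY$ has finitely many components and that $\gamma$ extends to $Y'$. Remove a point from each precompact component, and call $U$ the resulting open Riemann surface. No component of $U\setminus\oY$ is precompact in $U$, so $\oY$ is holomorphically convex in $U$ by the Runge--Behnke--Stein theorem.

The closed set $U\setminus Y'$ is the union of the closures of the components of $U\setminus\oY$, so it has no compact component. By duality, $H_2(U,Y';\R)\cong H^0_c(U\setminus Y';\R)=0$. Hence the restriction map $H^1_{\mathrm{dR}}(U,\R)\to H^1_{\mathrm{dR}}(Y',\R)$ is onto, and $\gamma=[d^cu]$ for some harmonic function $u$ on $U$. Lemmas \ref{lem:cap} and \ref{lem:bundle} give the desired worm.

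\medskip

Conversely, let $W$ be a $C^3$ worm over $Y$ with class $\gamma$, and let $\eta$ and $\alpha$ be as in Section \ref{sec:trace}. By continuity $\alpha$ is closed on $Y'$, so $\gamma$ extends to $Y'$.

Suppose that $X\setminus\oY$ has infinitely many components. Let $G$ be a precompact neighborhood of $\oY$ on whose closure \eqref{eq:laplace} holds. Every component meets $G$, and only finitely many meet the compact set $bG$. So $G$ contains components $D$ of arbitrarily small area $|D|$.

For such a $D$, let $f=\eta_+$ on $D$ and $f=0$ elsewhere. This is a Lipschitz function, because $\eta=0$ on $bD\subseteq\oY$. By \eqref{eq:laplace},
\[
\int|\nabla f|^2=-\int f\Delta\eta\leq C\int\big(f^2+f|\nabla f|\big),
\]
and so $\|\nabla f\|_2\leq C\|f\|_2$. The H\"older and Sobolev inequalities then give
\[
\|f\|_2\leq|D|^{1/4}\|f\|_4\leq C|D|^{1/4}\|f\|_2,
\]
with $C$ independent of $D$. Hence $\eta\leq0$ on $D$ if $|D|$ is small.

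By Lemma \ref{lem:maximum} and the strong maximum principle, $\eta<0$ on $D$. Take a coordinate disc in $D$ whose boundary touches $bD$. At the point of contact Hopf's lemma gives $d\eta\neq0$. This is impossible, since $d\eta=0$ on $\oY$. \qed

\section{Further remarks and open questions}\label{sec:open}

The product structure of the ambient space plays no essential role in the construction. This is useful if one wants examples in Euclidean space, where the $\overline\partial$-Neumann problem is usually studied.

\begin{cor}
Let $X$ be a closed complex submanifold of positive codimension in a Stein manifold $Z$. Let $Y$ have continuous boundary and satisfy condition (a), and let $\gamma\in H^1_{\mathrm{dR}}(Y,\R)$. The following are equivalent:
\begin{enumerate}
\item there is a smooth precompact pseudoconvex domain $W\subset Z$ with $\overline W\cap X=bW\cap X=\oY$, strongly pseudoconvex outside $\oY$, whose D'Angelo class on $Y$ is $\gamma$;
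\item the conormal bundle of $X$ has a nowhere vanishing continuous section over $\oY$.
\end{enumerate}
In particular, such a domain exists for every closed embedding $X\subset\C^{2n+1}$.
\end{cor}

\begin{proof}
If $r$ defines a domain as in (1), then $\partial r$ is a section as in (2).

Conversely, let $E$ be the normal bundle. Extend the given section to a small Stein neighborhood $U$ of $\oY$ in $X$. By the Oka principle \cite[Chapter 5]{Forstneric}, $E^*|_U$ has a nowhere vanishing holomorphic section $\ell$. After shrinking $U$, we can add finitely many holomorphic sections so as to span $E^*$. These embed $E|_U$ as a subbundle of $U\times\C^m$, with $w_1=\ell$.

Restrict to $E$ the function $r$ of Lemma \ref{lem:bundle}, with $u$ and $\eta$ as in Section \ref{sec:proof}. Its minimum on a fiber is $\eta-M^{-1}e^{-\sigma}\|\ell\|^2$, where $\|\ell\|$ is the dual norm. The proof of that lemma therefore applies with $\|\ell\|^{-2}e^\sigma\eta$ in place of $e^\sigma\eta$. The D'Angelo form is unchanged, since \eqref{eq:alpha} does not depend on $N$. We obtain a domain in an arbitrarily small neighborhood of $\oY$ in $E$. By the Docquier--Grauert theorem \cite[Chapter 3]{Forstneric}, such a neighborhood is biholomorphic to a neighborhood of $\oY$ in $Z$, by a map that restricts to the inclusion on the zero section.

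If $Z=\C^{2n+1}$, the real rank of $E^*$ exceeds $2n$, so a generic smooth section has no zeros.
\end{proof}

It is natural to wonder whether condition (a) could be weakened to the existence of a Stein neighborhood basis of $\oY$. For general $Y$ it cannot. Remove from the unit disc a sequence of disjoint closed discs converging to a boundary point. The closure of the resulting domain has a Stein neighborhood basis, like every planar compact set, but by Theorem \ref{thm:curves} there is no $C^3$ worm over it.

The main question left open is whether a worm with trivial class that is not clean already forces condition (a) when $n\geq2$. By Theorem \ref{thm:main}, the holomorphic hull of $\oY$ in a suitable Stein neighborhood is contained in the slice $S$, and $Y$ is a component of the interior of $S$. What remains to be excluded is that thin pieces of this hull lie inside $W$ and accumulate on $bY$. In dimension one this was done with Hopf's lemma. In higher dimensions one would need a version of that lemma on hulls without analytic structure, and we do not know whether one holds. For related results on hulls near continuous boundaries, see \cite{NRS}.

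Finally, we do not know whether the loss $p>1$ in Theorem \ref{thm:single}(1) is necessary, and we have not decided the case $s=s_k$ of Theorem \ref{thm:DF}.

\end{document}
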